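\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\case}[1]{\smallskip\noindent\textbf{#1.\ }}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Positroids and Positive Braids of Finite Mutation Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Grassmannian is stratified by open positroid varieties. The coordinate
ring of each stratum is a cluster algebra \cite{GL1}, whose initial quiver is
dual to one of Postnikov's reduced plabic graphs \cite{Po}. A closely related
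family of plane quivers comes from positive braids. These appear in the study
of plane curve singularities \cite{FPST} and of Lagrangian fillings
\cite{GSW}.

There are two basic finiteness conditions on a quiver. It has \emph{finite
type} if its cluster algebra has finitely many seeds. It has \emph{finite
mutation type}, or is \emph{mutation-finite}, if only finitely many quivers
are mutation equivalent to it. Quivers with these properties were classified
in \cite{FZ2} and \cite{FeST}. The second classification contains the quivers
of all triangulated surfaces and eleven exceptional classes, and it does not
say which of them arise in a given geometric family. We consider the following
problem.

\begin{problem}\label{pb}
Which positroids, and which positive braids, have a quiver of finite mutation
type? Which mutation classes occur in this way?
\end{problem}

The answer is known for the open cell of the Grassmannian
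\cite{Sc}, \cite[Section~12]{FST}. The analogous question for partial flag
varieties is treated in \cite{CKKP}. More is known about finite type. Schubert
varieties of finite type were classified in \cite{SSW}, and positive braids of
finite type in \cite{GSW}. All simply-laced Dynkin types occur for positroids
\cite{Oh}. To our knowledge, Problem~\ref{pb} has remained open both for
general positroids and for positive braids.

In this paper we solve it for both families. Give each arrow $e$ of the plane
quiver a sign $\varepsilon_e$, so that every bounded region has an odd number
of positive arrows on its boundary, and put
\begin{equation}\label{eq:form}
q(x)=\sum_i x_i^2+\sum_{e:\,i\to j}\varepsilon_e\,x_ix_j .
\end{equation}
We prove that the quiver has finite type exactly when $q$ is positive
definite, and finite mutation type exactly when $q$ is positive semidefinite
(Theorem~\ref{th:form}). We also list the mutation-finite classes that occur
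(Section~\ref{sec:list}). Besides the Dynkin types, they are the punctured
discs with at least two marked points on the boundary, the affine types
$\wt E_6,\wt E_7,\wt E_8$, and the elliptic types $E_7^{(1,1)},E_8^{(1,1)}$.
Thus discs with any number of punctures occur, while affine type $A$ and the
elliptic type $E_6^{(1,1)}$ never do. Every connected quiver in the two
families that is not in the list contains, after mutations, one of five
explicit trees.

The proof is by induction on the number of vertices. Galashin and Lam
\cite{GL2} showed that the quivers in both families are built up by mutating
and attaching leaves. So we must find out what happens when a leaf is attached
to a quiver from the list. The result depends only on the cluster variable at
the point of attachment. For discs, cluster variables are arcs, and we go
through the possible shapes of an arc. For the exceptional types they are
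sheaves on a weighted projective line. In each case the new quiver is in the
list, or contains a wild tree, or cannot arise in the recursion.

To follow the form $q$ along the way, we treat a mutation as a change of basis.
This technique was used over the field with two elements by Seven \cite{Se},
and over the integers by Barot, Geiss and Zelevinsky \cite{BGZ}. Both papers
give tests for finite type that apply to every quiver. We need it for
arbitrary sequences of mutations, and for this we use the graded quivers with
potential of Amiot and Oppermann \cite{AO}.

Two earlier results are close in form to ours. Baader \cite{Ba} classified the
positive braid links with definite Seifert form. Together with \cite{GSW},
this gives the finite type criterion for braids. Br\"ustle \cite{Br} and Geiss
\cite{Ge} proved that a tree algebra is derived tame exactly when its Euler
form is semidefinite. There, as here, the Dynkin type and corank of the form
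are complete invariants.

Section~\ref{sec:def} fixes notation and recalls the results we use. We state
the main results and the steps of their proof in Section~\ref{sec:main}.
Section~\ref{sec:forms} deals with quadratic forms. The inductive step is
carried out for discs in Section~\ref{sec:discs}, and for the other types in
Section~\ref{sec:exc}. The proofs are completed in Section~\ref{sec:proofs},
and Section~\ref{sec:list} contains the tables.

\section{Basic Definitions}\label{sec:def}

Quivers are finite and have no loops, $2$-cycles or frozen vertices.
Subquivers are always full. We write $Q\sim Q'$ for mutation equivalence. We
write $Q\succeq X$ if $X$ is a subquiver of a quiver mutation equivalent to
$Q$. The relation $\succeq$ is transitive, and both finiteness conditions pass
from $Q$ to $X$.

All orientations of a tree are mutation equivalent, so we do not specify them.
We denote by $T(a_1,\dots,a_s)$ the star whose arms have $a_1-1,\dots,a_s-1$
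vertices. A tree is \emph{wild} if it is neither a Dynkin nor an extended
Dynkin diagram. A wild tree has an indefinite Cartan form, and it is not
mutation-finite \cite{BR}. Extended Dynkin trees and non-oriented cycles are
mutation-finite, but not of finite type \cite{BR,FZ2}.

\begin{definition}
Let $G$ be a reduced plabic graph \cite{Po}. We normalize it so that adjacent
interior vertices have different colors, and every interior vertex other than
a lollipop has degree at least $3$. The vertices of $Q_G$ are the
\emph{interior faces} of $G$, those that do not meet the boundary of the disc.
Each edge between two interior faces is crossed by an arrow, which has the
white endpoint on its left.

Let $\beta$ be a positive braid word. A \emph{brick in row $i$} is the
interval between two consecutive occurrences of $\sigma_i$. The vertices of
$Q_\beta$ are the bricks. There is an arrow from each brick to the next one in
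its row. There is also an arrow $[b,b']\to[a,a']$ whenever these bricks lie in
adjacent rows and $a<b<a'<b'$.
\end{definition}

The mutation class of $Q_G$ depends only on the positroid, and that of
$Q_\beta$ depends only on the braid.

\begin{lemma}\label{lem:faces}
The plane quivers $Q_G$ and $Q_\beta$ have no multiple arrows. Each of their
bounded regions is bounded by a chordless oriented cycle.
\end{lemma}

\begin{proof}
A bounded region of $Q_\beta$ lies between two consecutive arrows that join
the same pair of rows. Its boundary is $b_1\to\dots\to b_k\to c\to b_1$, where
$b_1,\dots,b_k$ are consecutive bricks in one row, $c$ is in the other row,
and $b_2,\dots,b_{k-1}$ lie inside $c$. This cycle has no chord.

A cycle of $Q_G$ cannot enclose a boundary face. Hence each bounded region of
$Q_G$ is the oriented polygon dual to a vertex $x$ of $G$. Suppose that there
is a multiple arrow, or that such a polygon has a repeated vertex or a chord.
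Then some simple closed curve passes through interior faces only and meets $G$
in two edges, or in $x$ and at most one edge. In the second case, split $x$
into two vertices of the same color, one on each side of the curve.

The curve now crosses at most two edges and encloses a vertex of degree at
least $3$. It encloses no leaf, so it encloses a cycle. But the part of a
reduced graph inside a closed curve is reduced, and a reduced graph with at
most two boundary vertices has no interior face. This is a contradiction.
\end{proof}

The boundaries of the bounded regions of a plane graph form a basis of its
cycle space over $\ZZ/2$. So the signs in \eqref{eq:form} exist, and they are
unique up to substitutions $x_i\mapsto -x_i$.

\begin{definition}
The \emph{face form} of $Q_G$ or $Q_\beta$ is the symmetric integer matrix $A$
with $x^{T}Ax=2q(x)$. If $A$ is positive semidefinite and the quiver is
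connected, then $\ZZ^n/\ker A$ is an irreducible root lattice. Its type is the
\emph{Dynkin type} of $A$.
\end{definition}

A \emph{leaf} is a vertex incident to exactly one arrow.

\begin{definition}[{\cite[Section~5.4]{GL2}}]
The \emph{leaf recurrent} quivers form the smallest class with the following
three properties. It contains the quivers without arrows. It is closed under
mutation. It contains $Q$ whenever $Q$ has a leaf $u$, with neighbor $v$, such
that both $Q-u$ and $Q-\{u,v\}$ are in the class.
\end{definition}

\begin{theorem}[Galashin--Lam \cite{GL2}]\label{th:GL}
The quivers of reduced plabic graphs and of plabic fences are leaf recurrent.
In particular, every $Q_G$ and every $Q_\beta$ is leaf recurrent.
\end{theorem}

Let $X^v$ be the quiver obtained from $X$ by attaching a new leaf $u$ at the
vertex $v$. The direction of the new arrow does not matter, since mutation at
$u$ reverses it. A mutation at a vertex of $X-v$ commutes with attaching $u$,
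and also with deleting $v$. By a theorem of Cao and Li \cite{CL}, two seeds
that share a cluster variable are connected by mutations that do not exchange
it. This gives the following statement.

\begin{lemma}\label{lem:pointed}
Let $X$ and $Y$ be the quivers of two seeds of one cluster algebra. If the
vertices $v\in X$ and $w\in Y$ carry the same cluster variable, then
$X^v\sim Y^w$ and $X-v\sim Y-w$.
\end{lemma}

We next define the quivers in our list.

\begin{definition}\label{def:polygon}
Let $m\ge1$, $p\ge0$ and $m+p\ge3$. Triangulate an $(m+p)$-gon, and call $p$
of its sides \emph{loops}. The associated \emph{polygon quiver} has one vertex
for each diagonal and two vertices, called \emph{twins}, for each loop. In
each triangle, every vertex on one side sends an arrow to every vertex on the
next side in clockwise order.
\end{definition}

Gluing a self-folded triangle to each loop gives a triangulation of the disc
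with $m$ marked points on the boundary and $p$ punctures. The polygon quiver
is the quiver of this triangulation in the sense of \cite{FST}. We denote its
mutation class by $\DD(m,p)$. This class is finite, and its quivers have
$m+3p-3$ vertices. For $m\ge2$ the class $\DD(m,2)$ contains the tree
$\wt D_{m+2}$. The polygon quiver in $\DD(1,2)$ is a non-oriented $4$-cycle.

\begin{definition}
The quiver $S(a,b,c)$ consists of a double arrow $y\Rightarrow z$ and three
\emph{arms}. The arms are directed paths with $a-1$, $b-1$ and $c-1$ vertices.
The first vertex $t$ of each nonempty arm is joined to the double arrow by
$z\to t\to y$.
\end{definition}

Deleting $y$ leaves the tree $T(a,b,c)$. The quiver $S(1,3,3)$ is mutation
equivalent to a non-oriented $6$-cycle. The quivers $S(2,3,3)$, $S(2,3,4)$,
$S(2,3,5)$ are mutation equivalent to $\wt E_6$, $\wt E_7$, $\wt E_8$. The
quivers $S(3,3,3)$, $S(2,4,4)$, $S(2,3,6)$ define the mutation-finite classes
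$E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$. See \cite{BKL,BG,FeST}.

\section{Main Results}\label{sec:main}

Our first result answers the first half of Problem~\ref{pb}.

\begin{theorem}\label{th:form}
Let $Q$ be the quiver of a reduced plabic graph or of a positive braid word,
and let $A$ be its face form.
\begin{enumerate}
\item The following are equivalent: $Q$ has finite type; $A$ is positive
definite; $Q\not\succeq Y$ for $Y=\wt D_4,\wt E_6,\wt E_7,\wt E_8$.
\item The following are equivalent: $Q$ has finite mutation type; $A$ is
positive semidefinite; $Q\not\succeq Y$ for the five trees $Y$ in Table~2.
\end{enumerate}
\end{theorem}

The next result answers the second half.

\begin{theorem}\label{th:list}
The mutation classes of the connected mutation-finite quivers $Q_G$ are
exactly those in Table~1. The same holds for the quivers $Q_\beta$. In both
cases the class is determined by the Dynkin type and the corank of the face
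form.
\end{theorem}

\begin{corollary}\label{cor:seifert}
The quiver $Q_\beta$ has finite mutation type if and only if the canonical
Seifert surface of the closure of $\beta$ has a semidefinite symmetrized
Seifert form. If the closure is a knot, then finite mutation type implies
finite type.
\end{corollary}

We deduce these statements from a theorem on all leaf recurrent quivers.

\begin{theorem}\label{th:dich}
Let $Q$ be a connected component of a leaf recurrent quiver. Then either the
mutation class of $Q$ is in Table~1, or $Q\succeq Y$ for a tree $Y$ in
Table~2.
\end{theorem}

The inductive step in its proof is the following proposition. Call a quiver
\emph{excluded} if it is mutation equivalent to a non-oriented cycle, or lies
in $\DD(1,p)$ for some $p\ge3$.

\begin{proposition}\label{pr:step}
Let $X$ be a quiver whose class is in Table~1, and let $v$ be a vertex of $X$.
Then at least one of the following holds:
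\begin{enumerate}
\item[(i)] the class of $X^v$ is in Table~1;
\item[(ii)] $X^v\succeq Y$ for a wild tree $Y$;
\item[(iii)] some connected component of $X-v$ is excluded.
\end{enumerate}
\end{proposition}

Three lemmas complete the argument. The first reduces (ii) to a finite list.

\begin{lemma}\label{lem:five}
Every wild tree $Y'$ satisfies $Y'\succeq Y$ for some $Y$ in Table~2.
\end{lemma}

The second lets us rule out (iii) by induction.

\begin{lemma}\label{lem:excl}
Suppose that a component of a leaf recurrent quiver has its class in Table~1.
Then this component is not excluded.
\end{lemma}

The third shows that no entry of Table~1 can be omitted.

\begin{lemma}\label{lem:real}
Every class in Table~1 contains a quiver $Q_G$ and a quiver $Q_\beta$.
\end{lemma}

We prove Lemma~\ref{lem:excl} in Section~\ref{sec:forms} and
Lemma~\ref{lem:five} in Section~\ref{sec:discs}. Proposition~\ref{pr:step} is
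proved in Sections~\ref{sec:discs} and~\ref{sec:exc}. Lemma~\ref{lem:real} and
the theorems are proved in Section~\ref{sec:proofs}.

\section{Quadratic forms and mutations: Proof of Lemma~\ref{lem:excl}}
\label{sec:forms}

A potential $W$ on $Q$ is \emph{rigid} if every cycle is cyclically equivalent
to an element of the Jacobian ideal of $W$. We use three facts from
\cite[Corollary~6.11, Propositions~8.1 and~8.9]{DWZ}. Rigidity is preserved by
mutation. A rigid reduced quiver with potential has no $2$-cycles. The
restriction of a rigid potential to a subquiver is rigid.

\begin{definition}
A \emph{graded potential} on $Q$ is a rigid potential $W$, together with an
integer degree $d(e)$ for each arrow $e$, such that every cycle appearing in
$W$ has total degree $1$. Its \emph{form} is the symmetric matrix with
\[
A_{ii}=2,\qquad A_{ij}=-\sum_{e}(-1)^{d(e)}\quad(i\ne j),
\]
where $e$ runs over the arrows between $i$ and $j$.
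\end{definition}

Congruence of forms always means congruence over $\ZZ$.

\begin{lemma}\label{lem:graded}\leavevmode
\begin{enumerate}
\item[(a)] If $Q$ has a graded potential with form $A$, then each mutation of
$Q$ has one whose form is congruent to $A$. Each subquiver has one whose form
is the restriction of $A$.
\item[(b)] Every leaf recurrent quiver has a graded potential.
\item[(c)] Let $Q$ have no multiple arrows, and let $\mathcal Z$ be a set of
chordless oriented cycles that spans its cycle space over $\ZZ/2$. Choose
signs on the arrows so that each cycle in $\mathcal Z$ has an odd number of
positive arrows. Then the form of every graded potential on $Q$ is congruent
to the matrix of \eqref{eq:form}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claim about subquivers follows by restricting $W$ and $d$. For the
mutation at a vertex $k$ we use graded mutation \cite[Section~6]{AO}. For
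arrows $e:i\to k$ and $f:k\to j$, set
\[
d(e^*)=1-d(e),\qquad d(f^*)=-d(f),\qquad d([fe])=d(e)+d(f).
\]
The premutated potential is homogeneous of degree $1$. By the graded splitting
theorem \cite[Theorem~6.6]{AO}, so is its reduced part, and reduction removes
pairs of opposite arrows whose degrees sum to $1$. Such a pair contributes
nothing to the form.

Let $I$ be the set of vertices with an arrow to $k$. The new form $A'$
satisfies
\[
A'_{ik}=-A_{ik},\qquad A'_{ij}=A_{ij}-A_{ik}A_{kj}
\qquad(i\in I,\ j\notin I\cup\{k\}),
\]
and its other entries, apart from the transposed ones, agree with those of
$A$. This is the matrix of $A$ in the basis obtained by replacing $\alpha_i$
with $\alpha_i-A_{ik}\alpha_k$ for all $i\in I$.

(b) On a quiver without arrows take $W=0$. Attaching a leaf creates no new
cycle. So a rigid potential stays rigid, and the new arrow can be given degree
$0$. The claim now follows from (a).

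(c) Let $\gamma\in\mathcal Z$ have length $\ell$. The restriction of $W$ to
the vertices of $\gamma$ is rigid, and is a power series in $\gamma$. If its
linear term vanished, the Jacobian ideal would involve only paths of length at
least $2\ell-1>\ell$. This contradicts rigidity. So $\gamma$ appears in $W$
and has degree $1$.

Thus $\gamma$ has an odd number of arrows of odd degree, and these are the
arrows with $A_{ij}=+1$. The two systems of signs therefore have the same
product along every cycle of the underlying graph. Hence they differ by sign
changes of the basis vectors.
\end{proof}

\begin{lemma}\label{lem:types}
Let $X$ be a quiver with a graded potential. If the class of $X$ is in
Table~1, then its form is positive semidefinite, with the Dynkin type and
corank shown there. If $X\in\DD(1,p)$ with $p\ge3$, then its form has corank
$p-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graded}(a), it is enough to treat one quiver in each class.
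We choose one to which Lemma~\ref{lem:graded}(c) applies.

\case{Case 1}\emph{Dynkin and extended Dynkin trees.}
The form is congruent to the Cartan matrix, and the claim is classical.

\case{Case 2}\emph{$\DD(m,p)$ with $p\ge2$ and $m+p\ge4$.}
Take a polygon quiver. Its underlying graph is a union of pieces, one for each
triangle, glued at single vertices in a tree pattern. Every triangle has a
diagonal as a side, and this vertex is adjacent to all the other vertices of
the piece. So the oriented $3$-cycles span the cycle space, and we may take
all signs positive.

We realize this form by vectors, as is done for unpunctured surfaces in
\cite{FLST}. Take orthonormal vectors $e_\Delta$, one for each triangle, and
$f_\ell$, one for each loop. To the diagonal between $\Delta$ and $\Delta'$
assign $e_\Delta+e_{\Delta'}$. To the twins of a loop $\ell$ of $\Delta$
assign $e_\Delta+f_\ell$ and $e_\Delta-f_\ell$. The Gram matrix of these
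vectors is our form. They generate the root lattice $D_r$ with
$r=(m+p-2)+p$. The corank is therefore $(m+3p-3)-r=p-1$.

\case{Case 3}\emph{$E_7^{(1,1)}$ and $E_8^{(1,1)}$.}
These are the types of $\mathrm{Gr}(4,8)$ and $\mathrm{Gr}(3,9)$. They contain
the $a\times b$ grid with all squares oriented, for $(a,b)=(3,3)$ and $(2,5)$
respectively \cite[Section~12]{FST}. Let $P_a$ be the adjacency matrix of a
path with $a$ vertices, and let $J=\mathrm{diag}(1,-1,1,\dots)$. Put
\[
M=P_a\otimes I+J\otimes P_b .
\]
The matrix $2-M$ gives every square exactly one positive arrow, so it is our
form. Since $JP_a=-P_aJ$, we have $M^2=P_a^2\otimes I+I\otimes P_b^2$. The
largest eigenvalue of $M^2$ is
\begin{equation}\label{eq:cos}
4\cos^2\frac{\pi}{a+1}+4\cos^2\frac{\pi}{b+1},
\end{equation}
with multiplicity $4$. In both cases this number equals $4$. The spectrum of
$M$ is symmetric because the grid is bipartite. So $2-M$ is positive
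semidefinite of corank $2$.

Finally, $S(2,4,4)$ contains the tree $E_7$, and $S(2,3,6)$ contains $E_8$.
The two quotient lattices have ranks $7$ and $8$, so they are $E_7$ and $E_8$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:excl}}
Let $X$ be a component whose class is in Table~1. It has a graded potential by
Lemma~\ref{lem:graded}(a),(b).

Suppose that $X$ is mutation equivalent to a non-oriented cycle. On that cycle
the zero potential is rigid, and any degrees make it graded. Give one arrow
degree $1$ and the others degree $0$. The resulting quadratic form is
\[
\tfrac12\Bigl((x_n+x_1)^2+\sum_{i<n}(x_i-x_{i+1})^2\Bigr),
\]
which is positive definite. By Lemma~\ref{lem:types}, the class of $X$ has
corank $0$, so it is a Dynkin class. This is impossible, since a non-oriented
cycle is not of finite type.

Now suppose that $X\in\DD(1,p)$ with $p\ge3$. Then $X$ has $3p-2$ vertices and
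corank $p-1\ge2$. The classes $\DD(m,p')$ of this corank in Table~1 have
$p'=p$ and $m\ge2$, so they have at least $3p-1$ vertices. The two elliptic
classes would require $p=3$, but they have $9$ and $10$ vertices rather than
$7$. \qed

\section{The series $\DD(m,p)$: Proof of Proposition~\ref{pr:step} for discs}
\label{sec:discs}

Let $X\in\DD(m,p)$ with $m,p\ge2$. By \cite[Theorem~7.11]{FST}, seeds
correspond to tagged triangulations of the disc, and cluster variables to
tagged arcs. Recall that a tagged arc never cuts out a once-punctured monogon.

Let $\gamma$ be the tagged arc at $v$. Changing all the tags at one puncture
does not change the quiver of a triangulation, so we may assume that $\gamma$
is plain. By Lemma~\ref{lem:pointed}, we may replace $X$ with the quiver of
any triangulation containing $\gamma$.

\case{Case 1}\emph{Both ends of $\gamma$ are on the boundary.}
The ends may coincide. Cutting along $\gamma$ gives two discs. Let the $i$-th
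disc have $m_i\ge1$ boundary points and $p_i$ punctures. Then
\[
m_1+m_2=m+2,\qquad p_1+p_2=p,\qquad m_i+p_i\ge3 .
\]
We may assume that $p_1\ge1$.

Enclose the punctures in disjoint loops based at boundary points. On each side
of $\gamma$ that has a puncture, choose one of these loops next to $\gamma$.
Then triangulate the remaining polygon so that $\gamma$ and this loop lie in a
common triangle. Now $X$ is a polygon quiver. Each punctured side provides a
pair of twins adjacent to $v$, and no arrow joins vertices on different sides
of $\gamma$. Let $t,t'$ be the twins on the first side.

\case{Subcase 1.1}\emph{$p_2\ge1$.}
The vertex $v$, the leaf $u$ and the two pairs of twins span $T(2,2,2,2,2)$.
So (ii) holds.

\case{Subcase 1.2}\emph{$p_2=0$ and $m_2\ge5$.}
Triangulate the second side by the fan of diagonals at one end of $\gamma$.
These diagonals form a path $w_1,w_2,\dots$ in $X$, and only $w_1$ is adjacent
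to $v$. The vertices $v,t,t',u,w_1,w_2$ span $T(2,2,2,3)$. So (ii) holds.

\case{Subcase 1.3}\emph{$p_2=0$ and $m_2=3$.}
The second side is a triangle with two boundary sides. Glue a new triangle to
one of them. The new diagonal is a leaf at $v$. So $X^v\in\DD(m+1,p)$, and (i)
holds.

\case{Subcase 1.4}\emph{$p_2=0$ and $m_2=4$.}
Here $m_1=m-2$, so $m\ge3$. The second side has a single diagonal $w$, which
is a leaf at $v$. Direct the arrow at $u$ in the same way as the arrow at $w$.
Then $X^v$ is the polygon quiver in which the second side is replaced by a
triangle whose sides are $\gamma$, a loop and a boundary segment. The vertices
$u,w$ are the twins of that loop. Hence $X^v\in\DD(m-2,p+1)$.

If $m\ge4$, then (i) holds. If $m=3$, the first side gives a component of
$X-v$ in $\DD(1,p)$. For $p=2$ this component is a non-oriented $4$-cycle. So
(iii) holds for every $p\ge2$.

\case{Case 2}\emph{$\gamma$ joins the boundary to a puncture.}
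Draw the loop that forms a self-folded triangle with $\gamma$, and enclose the
other punctures in loops as well. Then $v$ is one of the twins $v,v'$ of the
first loop. Let $t,t'$ be the twins of a second loop.

The polygon has $m+p\ge4$ sides. So the two loops are sides of a quadrilateral
inscribed in it, and some diagonal $x$ of this quadrilateral separates them.
Complete the quadrilateral and $x$ to a triangulation. The vertices
$x,v,v',t,t'$ span $\wt D_4$ with center $x$. Together with $u$ they span
$T(2,2,2,3)$. So (ii) holds.

\case{Case 3}\emph{Both ends of $\gamma$ are at punctures.}

\case{Subcase 3.1}\emph{$p=2$.}
A tagged arc that is a loop at a puncture must enclose at least two other
punctures. So $\gamma$ joins the two punctures. Cutting along it gives an
unpunctured annulus with $m$ and $2$ boundary points. Triangulate this annulus
by arcs joining its two boundary circles. Then $X-v$ is a non-oriented cycle,
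and (iii) holds.

\case{Subcase 3.2}\emph{$p\ge3$.}
Let $P$ be an end of $\gamma$, and choose an arc $\sigma$ from the boundary to
$P$ that does not cross $\gamma$. Cutting along $\sigma$ gives a disc with
$m+2$ boundary points and $p-1\ge2$ punctures.

If the ends of $\gamma$ are distinct, then in the new disc $\gamma$ is as in
Case~2. Otherwise $\gamma$ is a loop at a boundary point. It encloses at least
two punctures, and its outer side has $m+3\ge5$ boundary points. So it is as
in Subcase~1.1 or~1.2. In each case the new disc has a triangulation
containing $\gamma$ whose quiver, with a leaf attached at $v$, contains a wild
tree.

Glue this triangulation back along $\sigma$. Since $\gamma$ also ends at $P$,
the arc $\sigma$ is not the radius of a self-folded triangle. Hence the quiver
of the cut triangulation is obtained from the quiver of the glued one by
deleting $\sigma$. So (ii) holds.

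\smallskip
This proves Proposition~\ref{pr:step} for the classes $\DD(m,p)$. \qed

\subsection{Proof of Lemma~\ref{lem:five}}
Suppose first that $Y'$ has only one vertex of degree at least $3$. If its
degree is at least $5$, then $Y'$ contains $T(2,2,2,2,2)$. If its degree is
$4$, then $Y'$ contains $T(2,2,2,3)$, because $Y'\ne\wt D_4$. If its degree is
$3$, then $Y'=T(a,b,c)$ with $1/a+1/b+1/c<1$. Such a tree contains $T(3,3,4)$,
$T(2,4,5)$ or $T(2,3,7)$.

Suppose now that $Y'$ has two vertices of degree at least $3$. Then it
properly contains a tree $X=\wt D_n$, so it contains $X^v$ for some $v$. View
$X$ as a polygon quiver in $\DD(n-2,2)$. Its four leaves are arcs from the
boundary to a puncture. Its other vertices are arcs with one puncture on each
side. By Case~2 and Subcase~1.1 above, $X^v\succeq T(2,2,2,3)$ or
$X^v\succeq T(2,2,2,2,2)$. \qed

\section{Dynkin and exceptional types: End of the proof of
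Proposition~\ref{pr:step}}\label{sec:exc}

We first place each cluster variable of an exceptional type in a convenient
seed.

\begin{lemma}\label{lem:wpl}
Let $(a,b,c)$ be one of $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, $(2,4,4)$, $(2,3,6)$.
Every cluster variable of the cluster algebra of $S(a,b,c)$ either belongs to
a seed whose quiver is an extended Dynkin tree, or lies on an arm in a seed
with quiver $S(a,b,c)$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cluster category of the weighted projective line with
weights $(a,b,c)$. Its indecomposable rigid objects are the exceptional
sheaves, and its cluster-tilting objects are the tilting sheaves \cite{BKL}.
These correspond to the cluster variables and the seeds, and the quiver of a
seed is the quiver of the endomorphism algebra in $\mathcal C$. For the first
three triples, $\mathcal C$ is the cluster category of $\wt E_6$, $\wt E_7$ or
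$\wt E_8$, and the correspondence is proved in \cite{CK}. For the last two it
is \cite[Theorem~1.1]{BG}. An autoequivalence of $\mathcal C$ takes a seed to
a seed with the same quiver. So it is enough to prove the claim for each
exceptional sheaf $E$ up to autoequivalence.

Consider the squid tilting sheaf. It is the sum of $\mathcal O$, of
$\mathcal O(\vec c\,)$ with $\vec c$ the canonical element, and, for each
weighted point of weight $w$, of indecomposable sheaves of lengths
$1,\dots,w-1$ at that point with a common top. Its quiver in $\mathcal C$ is
$S(a,b,c)$, with the torsion summands on the arms.

An exceptional torsion sheaf is supported at a weighted point, and its length
is less than the weight. So a line bundle twist takes it to a summand on an
arm.

Now let $E$ be a vector bundle. For the first three triples, $E$ is
transjective. A power of the Auslander--Reiten translation then takes it to a
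summand of the path algebra of the extended Dynkin tree. For the last two
triples, an autoequivalence of the derived category takes $E$ to a torsion
sheaf \cite{LM}, and the previous paragraph applies.
\end{proof}

We now finish the proof of Proposition~\ref{pr:step}. In each case we use
Lemma~\ref{lem:pointed} to choose the seed.

\case{Case 1}\emph{$X$ is of Dynkin type.}
Every cluster variable belongs to a seed of the bipartite belt
\cite[Section~11]{FZ4}. So we may assume that $X$, and hence $X^v$, is a tree.
All Dynkin and extended Dynkin trees are in Table~1. Thus (i) or (ii) holds.

\case{Case 2}\emph{$X$ is in one of the last five classes of Table~1.}
We apply Lemma~\ref{lem:wpl}. If $X$ is an extended Dynkin tree, then $X^v$ is
a wild tree and (ii) holds.

Otherwise $X=S(a,b,c)$, with $v$ on an arm. Then $X^v$ contains the tree
$T(a,b,c)^v$, and we may assume that this tree is not wild. It properly
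contains $E_6$, so it is one of $E_7,E_8,\wt E_6,\wt E_7,\wt E_8$. Hence $v$
is the last vertex of its arm, and $X^v\sim S(a',b',c')$, where $(a',b',c')$
is one of
\[
(2,3,4),\quad(2,3,5),\quad(2,4,4),\quad(2,3,6),\quad(3,3,3).
\]
For the first four triples, (i) holds. The last triple arises only when
$X=S(2,3,3)$ and $v$ is the only vertex of the shortest arm. Then
$X-v=S(1,3,3)$ is mutation equivalent to a non-oriented cycle, and (iii)
holds. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:dich}}
Let $R$ be a leaf recurrent quiver. We prove the claim for all components of
$R$, by induction on the number of vertices. If $R$ has no arrows, every
component is $A_1$.

Otherwise, after mutations, $R$ has a leaf $u$ with neighbor $v$ such that
$R-u$ and $R-\{u,v\}$ are leaf recurrent. The components of $R$ that do not
contain $u$ are components of $R-u$, so the claim holds for them. The
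remaining component is $X^v$, where $X$ is a component of $R-u$. If
$X\succeq Y$ for a tree $Y$ in Table~2, then $X^v\succeq Y$ as well. So we may
assume that the class of $X$ is in Table~1, and apply
Proposition~\ref{pr:step}.

Suppose that (iii) holds, and let $Z$ be an excluded component of $X-v$. It is
a component of $R-\{u,v\}$, so the induction hypothesis applies to it.
Excluded quivers are mutation-finite, and hence $Z\not\succeq Y$ for every wild
tree $Y$. So the class of $Z$ is in Table~1. This contradicts
Lemma~\ref{lem:excl}.

Thus (i) or (ii) holds, and Lemma~\ref{lem:five} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:real}}
Color the vertices of the infinite square lattice as on a chessboard. The
trips of this plabic graph are staircases running in the diagonal directions,
and two of them share at most one edge. By Postnikov's criterion
\cite[Theorem~13.2]{Po}, the part of the lattice inside any disc is reduced.

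Let $\Sigma$ be a finite set of unit squares that is connected through edges
and meets each row in an interval. The union of these squares is a disc. A
small neighborhood of it cuts out a reduced plabic graph $G$ whose interior
faces are the squares of $\Sigma$. In $Q_G$, two squares are joined when they
share an edge, and each $2\times2$ block is an oriented $4$-cycle.

The same quiver comes from a plabic fence. To see this, keep the horizontal
lines and the vertical sides of the squares of $\Sigma$, and split each vertex
of degree $4$ horizontally. Every plabic fence is move equivalent to the fence
of a positive braid word \cite{FPST}. So $Q_G\sim Q_\beta$ for some $\beta$.
It remains to choose $\Sigma$ for each class.

For $A_n$ take a single row. For a star with three arms take a T-shaped set.
This covers $D_n$, $E_n$ and $\wt E_n$. For the two elliptic classes take the
$3\times3$ and $2\times5$ rectangles.

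For $\DD(m,p)$ with $m,p\ge2$, take the squares with coordinates
\[
(3-m,0);\qquad (x,1)\ \text{ for } 2-m\le x\le0;
\]
\[
(i,i),\ (i+1,i),\ (i,i+1)\ \text{ for } 1\le i\le p-1 .
\]
The quiver consists of a path from $(3-m,1)$ to $(1,1)$, followed by a chain
of $p-2$ oriented $4$-cycles joined at opposite corners, with two leaves at
each end.

To identify its class, triangulate an $(m+p)$-gon as a strip. Give each of the
two end triangles one loop. Each of the $m+p-4$ middle triangles has one side
on the polygon. Make this side a loop in the last $p-2$ of them. Mutation at
one twin of such a loop turns the two oriented $3$-cycles through its twins
into one oriented $4$-cycle. After these mutations the underlying graph is the
one described above.

The orientations can also be matched. Each arrow of the path is reversed by
moving the outer side of its triangle to the other side of the strip. The
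arrows at the leaves are reversed by mutations. The two orientations of a
$4$-cycle are exchanged by swapping its twins. So the class is $\DD(m,p)$.
\qed

\subsection{Proofs of Theorems~\ref{th:form} and~\ref{th:list}}
By Theorem~\ref{th:GL} and Lemma~\ref{lem:graded}(b), the quiver $Q$ has a
graded potential. By Lemmas~\ref{lem:faces} and~\ref{lem:graded}(c), the form
of this potential is congruent to $A$ on each component. Every condition in
Theorem~\ref{th:form} can be checked on the components. So let $X$ be a
component, and apply Theorem~\ref{th:dich}.

Suppose that $X\succeq Y$ for a tree $Y$ in Table~2. Then $X$ is not
mutation-finite. By Lemma~\ref{lem:graded}(a),(c), the form of $X$ restricts
on a sublattice to the Cartan form of $Y$, so it is indefinite. Also $Y$
contains one of $\wt D_4,\wt E_6,\wt E_7,\wt E_8$. Thus all the conditions in
(1) and (2) fail.

Suppose that the class of $X$ is in Table~1. Then $X$ is mutation-finite, and
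its form is positive semidefinite by Lemma~\ref{lem:types}. So all the
conditions in (2) hold. If the class is a Dynkin class, then all the
conditions in (1) hold as well. For the other classes the corank is positive,
and $X\succeq Y$ for one of the four trees in (1). For $\DD(m,p)$ this was
shown in Case~2 of Section~\ref{sec:discs}. For the elliptic classes it
follows from $T(2,4,4)=\wt E_7$ and $T(2,3,6)=\wt E_8$. So for these classes
all the conditions in (1) fail. This proves Theorem~\ref{th:form}.

The same dichotomy and Lemma~\ref{lem:real} show that Table~1 is the exact
list of classes. The pairs (Dynkin type, corank) in Table~1 are all different.
This proves Theorem~\ref{th:list}. \qed

\subsection{Proof of Corollary~\ref{cor:seifert}}
The bricks form a basis of the first homology of the canonical Seifert
surface. Let $V$ be the Seifert matrix in this basis, as computed in
\cite{Co}. Up to an overall sign, $V+V^{T}$ has entries $2$ on the diagonal
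and $-1$ for consecutive bricks in a row. For interlaced bricks in adjacent
rows the entry is $+1$ or $-1$, according to the row in which the earlier
brick lies. All other entries are $0$.

So each cycle $b_1\to\dots\to b_k\to c\to b_1$ from the proof of
Lemma~\ref{lem:faces} has exactly one positive arrow. Hence $\pm(V+V^{T})$ is
the face form, and the first claim follows from Theorem~\ref{th:form}(2). For
a knot, $\det(V+V^{T})\equiv\det(V-V^{T})=1$ modulo $2$. A semidefinite form
is then definite, and Theorem~\ref{th:form}(1) applies. \qed

\begin{remark}
For the open cell of $\mathrm{Gr}(k,n)$, formula \eqref{eq:cos} with $a=k-1$
and $b=n-k-1$ recovers the known answer. The cluster algebra has finite type
exactly when $\frac1k+\frac1{n-k}>\frac12$, and finite mutation type exactly
when $\frac1k+\frac1{n-k}\ge\frac12$.
\end{remark}

\begin{remark}
Theorem~\ref{th:form} does not extend to all quivers with a graded potential.
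Attach a leaf to a non-oriented triangle, and take $W=0$. Give one arrow of
the triangle degree $1$ and all other arrows degree $0$. The form is positive
definite, but the quiver is not mutation-finite \cite{BR}.
\end{remark}

\section{The list of mutation-finite classes and forbidden trees}
\label{sec:list}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
Mutation class & Vertices & Dynkin type & Corank\\
\hline
$A_n$, $n\ge1$ & $n$ & $A_n$ & $0$\\
$D_n$, $n\ge4$ & $n$ & $D_n$ & $0$\\
$E_n$, $n=6,7,8$ & $n$ & $E_n$ & $0$\\
$\DD(m,p)$, $m\ge2$, $p\ge2$ & $m+3p-3$ & $D_{m+2p-2}$ & $p-1$\\
$\wt E_6\sim S(2,3,3)$ & $7$ & $E_6$ & $1$\\
$\wt E_7\sim S(2,3,4)$ & $8$ & $E_7$ & $1$\\
$\wt E_8\sim S(2,3,5)$ & $9$ & $E_8$ & $1$\\
$E_7^{(1,1)}\sim S(2,4,4)$ & $9$ & $E_7$ & $2$\\
$E_8^{(1,1)}\sim S(2,3,6)$ & $10$ & $E_8$ & $2$\\
\hline
\end{tabular}

\smallskip
Table 1: The connected mutation-finite classes of positroids and positive
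braids.

\bigskip
\begin{tabular}{lccccc}
\hline
Tree & $T(2,2,2,2,2)$ & $T(2,2,2,3)$ & $T(3,3,4)$ & $T(2,4,5)$ & $T(2,3,7)$\\
Vertices & $6$ & $6$ & $8$ & $9$ & $10$\\
\hline
\end{tabular}

\smallskip
Table 2: The obstructions to finite mutation type.
\end{center}

\end{document}
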